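\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\argmax}{\operatornamewithlimits{argmax}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Three Boundaries from One Sliding Tangent:\\ A Short Proof for Optimal Stopping of Skew Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alvarez and Salminen showed that the optimal rule for stopping a skew Brownian motion can have three boundaries, even for a payoff of call type. We give a short, self-contained proof of their theorem. A harmonic function tangent to the payoff is slid along it until it touches the payoff a second time. The sign of one derivative shows that this happens exactly once and that the remaining tangents dominate the payoff. Optional sampling then identifies their lower envelope as the value. Two of the original assumptions turn out to be unnecessary. The results are illustrated for a piecewise linear payoff.
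\end{abstract}

\section{Introduction}

A decision maker who watches a standard Brownian motion sees the same odds of an upward and a downward move at every level. Skew Brownian motion changes these odds at a single point, and so offers a very economical model of a factor whose direction is locally predictable (see \cite{HaSh} and the survey \cite{Le}). Alvarez and Salminen \cite{AS} studied what this does to the timing of an irreversible decision. Their central result, Proposition 4.6 of \cite{AS}, gives conditions under which an upward bias at the origin splits the exercise region into a bounded interval and a half-line, and it determines the three boundaries and the value. (Statement numbers refer to the arXiv version of \cite{AS}.)

The proof in \cite{AS} has three parts. The boundaries are found by intersecting two implicitly defined curves. The candidate value is shown to be excessive by constructing its Martin representing measure, following \cite{Sa}. A further argument shows that it dominates the payoff. Later studies of related problems use representing measures as well (\cite{CrMo}, \cite{MoSa1}, \cite{MoSa2}), or variational inequalities in the sense of distributions (\cite{ZRLB}). One can also start from the theorem of Dayanik and Karatzas \cite{DaKa}, which characterizes the value as a smallest concave majorant after a change of variables, and then compute that majorant.

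In this paper all three parts are replaced by one observation. Let $h_z$ be the $r$-harmonic function tangent to the payoff at $z$. As long as $z$ stays on one side of the skew point, $h_z(x)$ decreases when $z$ moves towards $x$. This reduces the equations for the boundaries to finding the zero of one strictly decreasing function. It also shows that the candidate value is a minimum of harmonic majorants of the payoff, so no excessivity has to be verified. We use no result from the theory of optimal stopping. The entire proof consists of Lemmas \ref{sampling} and \ref{slide} and the three steps under Proposition \ref{main}.

The ingredients have precedents. Bounding the value by harmonic majorants, and looking for one that touches the payoff on both sides, is the method of Beibel and Lerche \cite{BeLe1,BeLe2}. It was developed into a description of the stopping set by Christensen and Irle \cite{ChIr}; see also \cite{Ch}. In the coordinates of \cite{DaKa} our tangents are straight lines, and our picture is the familiar one of a common tangent to two concave arcs. The two differentiation formulas behind Lemma \ref{slide} are standard and appear in \cite{AS}. The monotonicity of $h_z(x)$ in $z<x$ is proved by Maeda \cite[Section 3]{Ma}, for the identity payoff and a geometric multi-skew Brownian motion, as a tool for analyzing smooth-fit equations. The contribution here is an arrangement in which this monotonicity gives existence, uniqueness, domination and optimality together, for all the payoffs considered in \cite{AS}.

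Section 2 recalls the dynamics. Section 3 states the problem and proves the two lemmas. The main results are in Section 4, the piecewise linear payoff is treated in Section 5, and Section 6 concludes.

\section{Underlying Dynamics}

Fix $\beta\in(1/2,1)$ and $r>0$, and put $\theta=\sqrt{2r}$. Skew Brownian motion is the unique strong solution of
$$
X_t=x+W_t+(2\beta-1)l_t ,
$$
where $W$ is a standard Brownian motion and $l$ is the symmetric local time of $X$ at $0$ (see \cite{HaSh}). It has continuous paths and hits every point almost surely. Its scale function has derivative $S'=1/(1-\beta)$ on $(-\infty,0)$ and $S'=1/\beta$ on $(0,\infty)$ (see \cite{BS}).

Let $\cH$ be the two-dimensional space of \emph{$r$-harmonic} functions, that is, continuous $h:\R\to\R$ with
\begin{align}\label{harm}
h''=\theta^2h\ \text{ on }\R\setminus\{0\},\qquad \beta h'(0+)=(1-\beta)h'(0-).
\end{align}
For $h\in\cH$ the process $\e^{-rt}h(X_t)$ is a continuous local martingale. Indeed, in the It\^o--Tanaka formula the coefficient of $\e^{-rt}dt$ is $\frac12h''-rh$ and that of $\e^{-rt}dl_t$ is $\beta h'(0+)-(1-\beta)h'(0-)$, and both vanish.

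A basis of $\cH$ is given by the positive functions
$$
\psi(x)=\begin{cases}\e^{\theta x},&x\le0,\\ \cosh\theta x+\frac{1-\beta}{\beta}\sinh\theta x,&x\ge0,\end{cases}
\qquad
\varphi(x)=\begin{cases}\cosh\theta x-\frac{\beta}{1-\beta}\sinh\theta x,&x\le0,\\ \e^{-\theta x},&x\ge0.\end{cases}
$$
These are $\psi_r$ and $\varphi_r$ of \cite{AS}. At the origin, derivatives of $S$ and of elements of $\cH$ are taken from the left unless we indicate otherwise. Then, everywhere,
\begin{align}\label{wronskian}
\psi'\varphi-\psi\varphi'=\theta S'>0 .
\end{align}
Hence $\psi/\varphi$ is strictly increasing, and an element of $\cH$ is determined by its value and its derivative at any one point.

\section{Problem Setting and Two Preliminary Results}

The problem is to find
\begin{align}\label{osp}
V(x):=\sup_{\tau}\E_x\left[\e^{-r\tau}g(X_\tau)\right]
\end{align}
and a stopping time of $X$ attaining the supremum. On $\{\tau=\infty\}$ the reward is $\limsup_{t\to\infty}\e^{-rt}g(X_t)$. As in \cite{AS}, the payoff $g\not\equiv0$ satisfies
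\begin{itemize}
\item[(g1)] $g$ is continuous, non-negative and non-decreasing, with finite one-sided derivatives;
\item[(g2)] $g(x)/\psi(x)\to0$ as $x\to\pm\infty$.
\end{itemize}
The set $\cM:=\argmax\{g/\psi\}$ is then non-empty and compact. We write $\Gamma=\{V=g\}$ for the stopping region.

The first lemma contains all the probability we need.

\begin{lemma}\label{sampling}
Let $h\in\cH$.\\
(A) If $h\ge g$ on $\R$, then $V\le h$.\\
(B) If $h$ is bounded on $(a,b)$, where $-\infty\le a<b<\infty$, and $\tau$ is the exit time from $(a,b)$, then $\E_x[\e^{-r\tau}h(X_\tau)]=h(x)$ for $x\in(a,b)$.
\end{lemma}

\begin{proof}
Put $N_t=\e^{-rt}h(X_t)$. In (A), $N$ is a non-negative local martingale, hence a convergent supermartingale. Thus $\E_x[\e^{-r\tau}g(X_\tau)]\le\E_x[N_\tau]\le h(x)$ for every stopping time, finite or not. In (B), $\tau$ is almost surely finite and $N_{t\wedge\tau}$ is a bounded martingale.
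\end{proof}

At a point $z$ where $g$ is differentiable, define as in \cite{AS}
$$
(L_\psi g)(z)=\frac{g'(z)\psi(z)-g(z)\psi'(z)}{S'(z)},\qquad
(L_\varphi g)(z)=\frac{g'(z)\varphi(z)-g(z)\varphi'(z)}{S'(z)} .
$$
By \eqref{wronskian}, the function
\begin{align}\label{tangent}
h_z(x):=\frac1\theta\Big((L_\varphi g)(z)\,\psi(x)-(L_\psi g)(z)\,\varphi(x)\Big)
\end{align}
is the unique element of $\cH$ with $h_z(z)=g(z)$ and $h_z'(z)=g'(z)$. We call it the \emph{tangent} at $z$. In particular, if $g$ is differentiable at a non-zero point $x^\ast\in\cM$, then
\begin{align}\label{first}
h_{x^\ast}=\frac{g(x^\ast)}{\psi(x^\ast)}\,\psi\ \ge\ g,\qquad\text{with equality exactly on }\cM .
\end{align}

\begin{lemma}\label{slide}
Let $J$ be an interval contained in $(-\infty,0]$ or in $(0,\infty)$, on which $g$ is $C^2$ and $g''<2rg$. For every $x\in\R$, the map $z\mapsto h_z(x)$ is strictly decreasing on $J\cap(-\infty,x]$ and strictly increasing on $J\cap[x,\infty)$. In particular,
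\begin{align}\label{above}
h_z(x)>h_x(x)=g(x)\qquad\text{for distinct }x,z\in J .
\end{align}
If only $g''\le2rg$, the same holds with weak monotonicity and a weak inequality.
\end{lemma}

\begin{proof}
On $J$ the function $S'$ is constant, so $(L_\psi g)'=(g''-2rg)\psi/S'$ and $(L_\varphi g)'=(g''-2rg)\varphi/S'$. Therefore
$$
\frac{\partial}{\partial z}h_z(x)=\frac{2rg(z)-g''(z)}{\theta S'(z)}\,\big(\psi(z)\varphi(x)-\varphi(z)\psi(x)\big).
$$
The last factor has the sign of $z-x$, because $\psi/\varphi$ is strictly increasing.
\end{proof}

Note that $x$ is arbitrary in the first assertion. It may lie on the other side of the skew point.

\section{Main Results}

We begin with two simpler results of \cite{AS}, Propositions 4.1 and 4.4(B), which follow quickly from the lemmas. The proof of the three-boundary theorem does not depend on them. According to \cite{MoSa2}, the phenomenon in the first was also found by Presman.

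\begin{proposition}\label{origin}
If $\beta g'(0+)>(1-\beta)g'(0-)$, then $0\notin\Gamma$. This applies whenever $g'(0-)\le g'(0+)$ and $g'(0+)>0$.
\end{proposition}

\begin{proof}
For $\delta>0$ let $h\in\cH$ agree with $g$ at $\pm\delta$. By \eqref{harm}, $\beta h(\delta)+(1-\beta)h(-\delta)=h(0)\cosh\theta\delta$. Stopping at the exit from $(-\delta,\delta)$ and using Lemma \ref{sampling}(B), we get
$$
V(0)\ge\frac{\beta g(\delta)+(1-\beta)g(-\delta)}{\cosh\theta\delta}
=g(0)+\delta\big(\beta g'(0+)-(1-\beta)g'(0-)\big)+o(\delta).
$$
For small $\delta$ this exceeds $g(0)$.
\end{proof}

\begin{proposition}\label{single}
Let $x^\ast\in\cM$ be positive. Assume that $g$ is differentiable at $x^\ast$, and that $g$ is $C^2$ with $g''\le2rg$ on $[x^\ast,\infty)$. Then it is optimal to stop on entering $[x^\ast,\infty)$. The value is $g(x^\ast)\psi/\psi(x^\ast)$ on $(-\infty,x^\ast)$ and $g$ on $[x^\ast,\infty)$.
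\end{proposition}

\begin{proof}
Call the proposed value $U$. By \eqref{first} and Lemma \ref{slide}, $g\le U=\min_{z\ge x^\ast}h_z$. Lemma \ref{sampling}(A), applied to each of these tangents, gives $V\le U$. By Lemma \ref{sampling}(B) the proposed rule earns $U$.
\end{proof}

When $x^\ast<0$, the tangent has to get past the skew point. It does so by a jump, and the jump is the gap in the stopping region. This is the main theorem.

\begin{proposition}\label{main}
Assume that $x^\ast:=\min\cM<0$ and that
\begin{itemize}
\item[(i)] $g$ is differentiable at $x^\ast$ and $g\in C^2([x^\ast,\infty))$,
\item[(ii)] $g'(0)>0$,
\item[(iii)] $g''-2rg<0$ on $[x^\ast,\infty)$.
\end{itemize}
Then the system
\begin{align}\label{system}
(L_\psi g)(u)=(L_\psi g)(v),\qquad (L_\varphi g)(u)=(L_\varphi g)(v)
\end{align}
has exactly one solution $(u,v)=(y_1,y_2)$ in $[x^\ast,0)\times(0,\infty)$. If $\cM=\{x^\ast\}$, then $y_1>x^\ast$. Otherwise $y_1=x^\ast$ and $\cM=\{x^\ast,y_2\}$.

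The stopping region is $A:=[x^\ast,y_1]\cup[y_2,\infty)$, the time $\tau^\ast=\inf\{t\ge0:X_t\in A\}$ is optimal, and
\begin{align}\label{value}
V(x)=\begin{cases}
g(x^\ast)\psi(x)/\psi(x^\ast),&x<x^\ast,\\
g(x),&x\in A,\\
g(y_1)p_1(x)+g(y_2)p_2(x),&y_1<x<y_2.
\end{cases}
\end{align}
Here, for $y_1<x<y_2$ and with $T_y$ the hitting time of $y$,
\begin{align*}
p_1(x)&:=\frac{\varphi(x)\psi(y_2)-\psi(x)\varphi(y_2)}{\varphi(y_1)\psi(y_2)-\psi(y_1)\varphi(y_2)}=\E_x\left[\e^{-rT_{y_1}};T_{y_1}<T_{y_2}\right],\\
p_2(x)&:=\frac{\psi(x)\varphi(y_1)-\varphi(x)\psi(y_1)}{\varphi(y_1)\psi(y_2)-\psi(y_1)\varphi(y_2)}=\E_x\left[\e^{-rT_{y_2}};T_{y_2}<T_{y_1}\right].
\end{align*}
\end{proposition}

\begin{proof}
Lemma \ref{slide} applies on $[x^\ast,0]$ and on $(0,\infty)$. By \eqref{tangent}, the system \eqref{system} says that $h_u=h_v$.

\medskip
\noindent\emph{Step 1: slide the tangent until it touches again.} For $z\in[x^\ast,0]$ put
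$$
D(z):=\min_{y\ge0}\big(h_z(y)-g(y)\big).
$$
For $y\ge0$, Lemma \ref{slide} and \eqref{harm} give
$$
h_z(y)\ge h_0(y)=g(0)\cosh\theta y+\frac{1-\beta}{\beta}\,\frac{g'(0)}{\theta}\sinh\theta y .
$$
So, by (ii) and (g2), $h_z(y)-g(y)\to\infty$ as $y\to\infty$, uniformly in $z$. The minimum is thus attained in a fixed compact interval. Hence $D$ is continuous, and by Lemma \ref{slide} it is strictly decreasing. We have $D(x^\ast)\ge0$ by \eqref{first}. We have $D(0)<0$, since $h_0-g$ vanishes at $0$ and has right derivative $(1-2\beta)g'(0)/\beta<0$ there. Consequently $D$ has a unique zero $y_1$, and $y_1\in[x^\ast,0)$.

Let $y_2$ attain the minimum in $D(y_1)$. By \eqref{above}, $h_{y_1}(0)>g(0)$, so $y_2>0$. At this interior minimum both $h_{y_1}-g$ and its derivative vanish. Thus $h_{y_1}=h_{y_2}$.

Conversely, let $h_u=h_v$ with $x^\ast\le u<0<v$. By \eqref{above}, $h_u-g$ is positive on $(0,\infty)$ except for a zero at $v$. Hence $D(u)=0$, so $u=y_1$, and then $v=y_2$. Finally, by \eqref{first} and \eqref{above}, $\cM$ misses $(x^\ast,0]$, and it meets $(0,\infty)$ if and only if $D(x^\ast)=0$, that is, $y_1=x^\ast$. In that case it does so only at $y_2$.

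\medskip
\noindent\emph{Step 2: take the lower envelope.} Let $U$ equal $h_{x^\ast}$ on $(-\infty,x^\ast)$, $g$ on $A$, and $h_{y_1}=h_{y_2}$ on $(y_1,y_2)$. Then $U>g$ off $A$: on $(-\infty,x^\ast)$ by \eqref{first}, and on $(y_1,0]$ and $(0,y_2)$ by \eqref{above} with $z=y_1$ and $z=y_2$, respectively.

Fix $x\in\R$. Since $h_{y_1}=h_{y_2}$, the monotonicity in Lemma \ref{slide} carries across the gap in $A$. That is, $z\mapsto h_z(x)$ is non-increasing on $A\cap(-\infty,x]$ and non-decreasing on $A\cap[x,\infty)$. Its minimum over $A$ is therefore attained at $z=x$ if $x\in A$, at $z=x^\ast$ if $x<x^\ast$, and at both $y_1$ and $y_2$ if $y_1<x<y_2$. In every case
$$
\min_{z\in A}h_z(x)=U(x)\ge g(x).
$$

\medskip
\noindent\emph{Step 3: apply optional sampling.} By Step 2, each $h_z$ with $z\in A$ dominates $g$ on $\R$. Lemma \ref{sampling}(A) gives $V\le\min_{z\in A}h_z=U$. On the other hand, $\E_x[\e^{-r\tau^\ast}g(X_{\tau^\ast})]=U(x)$. This is trivial on $A$, and elsewhere it is Lemma \ref{sampling}(B) for $h_{x^\ast}$ on $(-\infty,x^\ast)$ and for $h_{y_1}$ on $(y_1,y_2)$. Hence $V=U$, $\Gamma=A$, and $\tau^\ast$ is optimal.

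The quotients defining $p_1$ and $p_2$ are elements of $\cH$ with values $(1,0)$ and $(0,1)$ at $(y_1,y_2)$. Lemma \ref{sampling}(B) identifies them with the stated expectations, and \eqref{value} follows.
\end{proof}

\begin{remark}\label{compare}
1. Proposition 4.6 of \cite{AS} is the case $\cM=\{x^\ast\}$ under two additional assumptions. One is that $g''-2rg<-\varepsilon$ on $[x^\ast,\infty)$ for some $\varepsilon>0$. The other is
\begin{align}\label{extra}
(1-\beta)\theta\e^{-\theta x^\ast}g(x^\ast)>\beta g'(0).
\end{align}
Together with (ii), \eqref{extra} forces $\beta<1$, so our restriction on $\beta$ loses nothing. The case $\cM=\{x^\ast,y_2\}$ gives the conclusion of Corollary 4.8 of \cite{AS}.

\smallskip\noindent
2. In \cite{AS}, condition (i) is written as $g\in C^2([x^\ast,\infty))$. Differentiability at $x^\ast$ is understood, and is used there in the form $(L_\psi g)(x^\ast)=0$. We have made it explicit because the statement is false if $g$ may have a corner at $x^\ast$; see Remark \ref{corner}.
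\end{remark}

The proof also shows where the skewness acts. It is needed only for the inequality $D(0)<0$. The tangent at the origin loses the fraction $(2\beta-1)/\beta$ of its slope in crossing the skew point and cuts below the payoff. A second contact must therefore occur before the point of tangency reaches $0$.

\section{Explicit Illustration}

Let $g(x)=(x+K)^+$ with $K>0$, and put $k=\theta K$. We recover the classification in Proposition 5.1 of \cite{AS}. For $k\ge1$ define
\begin{align}\label{m}
m(k):=\min_{w\ge0}\left\{\e^{k-1}\Big(\cosh w+\frac{1-\beta}{\beta}\sinh w\Big)-w-k\right\},
\end{align}
and let $k^\ast:=1+\ln\big(\beta/(1-\beta)\big)$.

\begin{proposition}\label{linear}
The function $m$ has a unique zero $\hat k$. It lies in $(1,k^\ast)$ and is strictly increasing in $\beta$. Put $\hat r=\hat k^2/(2K^2)$ and $x_1=1/\theta-K$.\\
(A) If $r<\hat r$, then $\cM=\{x^\ast\}$ with $x^\ast>0$, and Proposition \ref{single} applies.\\
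(B) If $r=\hat r$, then Proposition \ref{main} applies with $x^\ast=y_1=x_1$, and $\Gamma=\{x_1\}\cup[y_2,\infty)$.\\
(C) If $r>\hat r$, then Proposition \ref{main} applies with $x^\ast=x_1<y_1$, and $\Gamma=[x_1,y_1]\cup[y_2,\infty)$.
\end{proposition}

\begin{proof}
The expression in braces in \eqref{m} is strictly increasing in $k\ge1$, and it tends to infinity with $w$ locally uniformly in $k$. So $m$ is continuous and strictly increasing. The expression is convex in $w$, and at $w=0$ it has value $\e^{k-1}-k$ and slope $\e^{k-k^\ast}-1$. Hence $m(1)<0<m(k^\ast)$, which gives $\hat k$. At $k=\hat k$ the minimizer is positive, and for $w>0$ the expression is strictly decreasing in $\beta$. Thus $\hat k$ is strictly increasing in $\beta$.

Let $k>1$. On $(-\infty,0]$ the ratio $g/\psi$ has its unique maximum $c=\e^{k-1}/\theta$ at $x_1\in(-K,0)$, and $\min_{y\ge0}(c\psi(y)-g(y))=m(k)/\theta$. So $\cM=\{x_1\}$ if $k>\hat k$. If $k=\hat k$, then $\cM$ consists of $x_1$ and at least one positive point. If $k<\hat k$, then $\cM\subset(0,\infty)$. The last conclusion also holds for $k\le1$, since $g/\psi$ is then non-decreasing on $(-\infty,0]$ and has right derivative $1-k(1-\beta)/\beta>0$ at $0$.

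As $g$ is smooth with $g'=1$ and $g''-2rg<0$ on $(-K,\infty)$, Propositions \ref{single} and \ref{main} apply as claimed. In case (A), $\cM$ is a singleton by \eqref{first} and \eqref{above}.
\end{proof}

For $1\le k<k^\ast$ the minimum in \eqref{m} is attained where $\e^{k-1+w}=\beta+\rho$, with $\rho=(\beta^2+(2\beta-1)\e^{2(k-1)})^{1/2}$. Its value is $\rho/\beta-1-\ln(\beta+\rho)$. Thus $\hat r$ is the critical rate of \cite{AS}, given by $\rho=\beta+\beta\ln(\beta+\rho)$.

The removal of \eqref{extra} matters in this example. For the present payoff and $x^\ast=x_1$, that condition reads $k>k^\ast$, whereas three boundaries occur for all $k>\hat k$. The range $\hat k<k\le k^\ast$ is included in Proposition 5.1(C) of \cite{AS}, but it lies outside the hypotheses of their Proposition 4.6. For $K=1$ and $\beta=0.55$ it is approximately $0.598<r\le0.721$. Proposition \ref{main} covers it.

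\begin{remark}\label{corner}
To see that a corner at $x^\ast$ must be excluded, take $k>\beta/(1-\beta)$. Then $k>k^\ast$, so we are in case (C). Moreover, $g/\psi$ is strictly decreasing on $[x_1,\infty)$, because $L_\psi g$ decreases on each side of $0$ from the values $(L_\psi g)(x_1)=0$ and $(L_\psi g)(0+)=\beta-(1-\beta)k<0$. Choose $a\in(y_1,0)$ and replace $g$ on $(-\infty,a)$ by $g(a)\e^{2\theta(x-a)}$. The new payoff has $\cM=\{a\}$ and satisfies every assumption of Proposition \ref{main} and Remark \ref{compare}, except differentiability at $a$. Yet \eqref{system} has no solution in $(a,0)\times(0,\infty)$, since it would be a second solution for the original payoff.
\end{remark}

\section{Conclusions}

The three-boundary theorem of Alvarez and Salminen follows from optional sampling and the sign of $\partial_zh_z(x)$. The inner boundaries are the contact points of the one tangent that touches the payoff on both sides of the skew point. The value is the lower envelope of the tangents at the points of the stopping region. The argument needs neither \eqref{extra} nor a uniform bound in (iii), and it includes the critical case in which one component of the stopping region is a single point.

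Lemma \ref{slide} uses little beyond the monotonicity of $\psi/\varphi$, so it is natural to try the same construction for other diffusions with a skew point. With several skew points a tangent may jump over more than one of them, and the order of the contacts would then have to be determined. We have not pursued these questions.

\end{document}
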